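\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\In}{\mathbf{In}}
\newcommand{\Out}{\mathbf{Out}}
\newcommand{\val}{\mathbf{Val}}

\title{Faster Exponential Algorithms for Triplet and Quartet Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Maximum Quartet Consistency and Maximum Rooted Triplet Consistency we are given a collection of
trees on four (respectively, three) out of $n$ taxa, and look for one tree on all the taxa that
agrees with as many of them as possible. Both problems are NP-hard. The best known exact algorithms,
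by Ben-Dor, Chor, Graur, Ophir and Pelleg [JCB 1998] for quartets and by Wu [JOCO 2004] for triplets,
take $3^n n^{\OO(1)}$ time. We give deterministic algorithms that take $\OO(2.988^n)$ time for
triplets and $\OO((3-\varepsilon)^n)$ time for quartets, for a constant $\varepsilon>0$. A bound of
the latter form holds whenever the objective is a sum, over the nodes of the tree, of terms that
depend on a bounded number of taxa. We also show that the family of subproblems used by our
algorithm has almost the smallest possible size.
\end{abstract}

\section{Introduction}

Evolutionary trees on many species, or \emph{taxa}, are often assembled from trees on very few. The
smallest informative rooted tree is a \emph{triplet} $ab|c$, which states that $a$ and $b$ are closer
to each other than to $c$. The smallest informative unrooted tree is a \emph{quartet} $ab|cd$, which
states that some edge separates $a$ and $b$ from $c$ and $d$. Small trees inferred from data usually
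contradict each other, so one asks for a tree that agrees with as many of them as possible. The two
resulting problems are Maximum Rooted Triplet Consistency (MRTC) and Maximum Quartet Consistency
(MQC). For example, the optimum for the triplets $ab|c$, $bc|a$ and $ab|d$ is two: the tree
$(((a,b),c),d)$ agrees with the first and the third, while the first two exclude each other.

\paragraph{Related work.}
Aho, Sagiv, Szymanski and Ullman~\cite{ASSU} showed how to test in polynomial time whether some tree
agrees with all given triplets, but MRTC is NP-hard~\cite{Bryant,Wu}. For quartets, Steel~\cite{Steel}
proved that already this test is NP-complete.

For inputs with exactly one quartet on every four taxa, Gramm and Niedermeier~\cite{GN} obtained the
running time $\OO(4^k n+n^4)$, where $k$ is the number of violated quartets. For the analogous inputs
of MRTC, Guillemot and Mnich~\cite{GM} obtained $2^{\OO(k^{1/3}\log k)}+\OO(n^4)$. Both bounds are
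superexponential in the number $n$ of taxa when a constant fraction of the input has to be violated.

We measure the running time as a function of $n$. Ben-Dor, Chor, Graur, Ophir and
Pelleg~\cite{BCGOP} solved MQC in $3^n n^{\OO(1)}$ time, and Wu~\cite{Wu} obtained the same bound for
MRTC. Both algorithms compute the best subtree for every set of taxa by trying all ways of dividing
the set in two. This recurrence, usually restricted to a given list of sets~\cite{BS}, also underlies
the species tree method ASTRAL~\cite{ASTRAL}. Many recurrences of this shape can be evaluated in
$2^n n^{\OO(1)}$ time by fast subset convolution~\cite{BHKK}. That technique does not apply here,
because the gain from a division is a polynomial of degree three or four that mixes the two halves.
To our knowledge, the base $3$ has not been improved for either problem.

\paragraph{Our results and techniques.}
We solve MRTC in $\OO(2.988^n)$ time and MQC in $\OO((3-\varepsilon)^n)$ time, for a constant
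$\varepsilon>0$. Both algorithms are deterministic and allow polynomially bounded integer weights.
They use exponential space and fast matrix multiplication, and $\varepsilon$ is very small, so the
results are of theoretical interest.

Only one node of the optimal tree is expensive to find: the central one, which divides the taxa into
three parts of size at most $n/2$. Instead of guessing the part of every taxon, we guess one part
that it avoids, as in the folklore $1.5^n$ algorithm for $3$-colouring (see~\cite{BE}). This leaves
about $1.5^n$ subproblems with $2^n$ candidates each, which by itself saves nothing. However, within
a subproblem the objective becomes a sum of a constant number of functions, each of which is
independent of a constant fraction of the variables. Such a sum can be maximised without visiting all
the candidates.

For three functions this last step is the triangle counting method of Williams~\cite{Williams}. We
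need four and five functions, which amounts to counting weighted cliques in hypergraphs, a task once
conjectured to require exhaustive search~\cite{LVW}. We handle it by writing the identity matrix as a
low-rank matrix plus a matrix that almost exchanges two registers. This is a variant of the crossing
lemma from the recent subexponential algorithms for 3-SAT~\cite{Anthropic,OpenAI}, in the form given
by Gaspers~\cite[Section~3.2]{Gaspers}, and we prove it with the interpolation argument of Alman and
Williams~\cite{AW}. Thin matrix products, which we use to evaluate both summands, are also central to
the recent work of Alman and Vassilevska Williams~\cite{AVW}. We claim no priority for the summation
bounds of Section~\ref{sec:sum} on their own. We prove them in full, so nothing below depends on
these preprints.

\section{Preliminaries}\label{sec:prel}

We write $[k]=\{1,\ldots,k\}$. Let $H$ be the binary entropy function, so that an $m$-element set has
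at most $2^{H(\theta)m}$ subsets of size at most $\theta m$, for $\theta\le 1/2$.

Let $V$ be a set of $n$ taxa. A \emph{rooted tree} on $V$ is a binary tree whose leaves are the
elements of $V$. The \emph{cluster} of a node is the set of leaves below it. The tree \emph{displays}
$ab|c$ if some cluster contains $a$ and $b$ but not $c$. An \emph{unrooted tree} on $V$ has leaf set
$V$ and internal nodes of degree three. It displays $ab|cd$ if some edge separates $\{a,b\}$ from
$\{c,d\}$. In MRTC and MQC every triplet or quartet has an integer weight $w$ of absolute value at
most $W$, and we maximise the total weight of the displayed ones. The unweighted problems have
weights $0$ and $1$. The notation $\OO^*$ hides factors polynomial in $n$ and $W$.

Fix an integer $D\ge 3$. A function $\varphi$ on pairs of disjoint subsets of $V$ is \emph{$D$-local}
if $\varphi(A,B)=\varphi(B,A)$ and
\[
\varphi(A,B)=\sum_{I\subseteq V,\ |I|=D}\varphi_I(A\cap I,B\cap I),
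\]
where the $\varphi_I$ are given tables of integers of absolute value at most $W$. The \emph{score} of
an internal node whose children have clusters $A$ and $B$ is $\varphi(A,B)$. The score of a rooted
tree is the sum of the scores of its internal nodes. Our algorithm solves the following problem.

\begin{framed}
\noindent\textsc{$D$-Local Tree Optimisation}\\
\textbf{Input:} a set $V$ of $n$ taxa and a $D$-local function $\varphi$\\
\textbf{Output:} a rooted tree on $V$ with the maximum score
\end{framed}

\begin{lemma}\label{lem:reduce}
MRTC reduces to the case $D=3$ and MQC to the case $D=4$, with the same $n$ and $W$.
\end{lemma}

\begin{proof}
Write $C=V\setminus(A\cup B)$. For MRTC, let $\varphi(A,B)$ be the sum of $w(ab|c)$ over $a\in A$,
$b\in B$ and $c\in C$. A triplet $ab|c$ can be counted only at the lowest common ancestor of $a$ and
$b$, and it is counted there exactly when it is displayed.

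For MQC, let $\varphi(A,B)$ be the total weight of the quartets $ab|cd$ in which one of the two pairs
lies within one of $A,B,C$ and the other pair has one element in each of the two remaining sets.
Every unrooted tree arises from a rooted tree by suppressing the root, and the root has score $0$
because there $C=\emptyset$. The subtree spanned by four taxa has exactly two nodes of degree three.
At each of them we count the displayed quartet on these taxa. At any other node the four taxa meet at
most two of $A,B,C$, so nothing is counted. Hence the score is twice the displayed weight.

In both cases each set $I$ of $D$ taxa contributes at most one weight, which is determined by
$A\cap I$ and $B\cap I$.
\end{proof}

A \emph{split} is an ordered partition $(A_1,A_2,A_3)$ of $V$ into possibly empty parts. It is
\emph{balanced} if $A_1$ and $A_2$ are nonempty and all three parts have size at most $n/2$. A
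\emph{box} is a function $\tau:V\to[3]$, and a split \emph{respects} $\tau$ if $v\notin A_{\tau(v)}$
for every $v\in V$. A box leaves two options for every taxon, so we identify the splits that respect
it with the assignments in $\{0,1\}^V$.

We use two known bounds for rectangular matrix multiplication, both counted in arithmetic operations.

\begin{fact}[Le Gall~\cite{LeGall}, improving Coppersmith~\cite{Coppersmith}]\label{fact:thin}
For every $\mu>0$ and $t'\le t^{0.3}$, the product of a $t\times t'$ matrix and a $t'\times t$ matrix
can be computed with $\OO(t^{2+\mu})$ operations.
\end{fact}

\begin{fact}[Lotti and Romani~\cite{LR}]\label{fact:wide}
For every $\mu>0$ there is an integer $k$ such that, for $t'\ge t^k$, the product of a $t\times t$
matrix and a $t\times t'$ matrix can be computed with $\OO(t^{1+\mu}t')$ operations.
\end{fact}

For a fixed $\mu$, each of these algorithms recursively applies one identity with rational
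coefficients. It therefore works, with the same bound, modulo every sufficiently large prime.

\section{Summing Over a Box}\label{sec:sum}

Let $X$ be a set of $N$ Boolean variables. We compute modulo a prime that exceeds $N$ and a
sufficiently large constant. We count arithmetic operations and assume that every input function can
be evaluated with $N^{\OO(1)}$ of them. In this section $\OO^*$ hides factors polynomial in $N$.

A function on $\{0,1\}^X$ \emph{ignores} a set $Y\subseteq X$ if its value does not depend on the
variables in $Y$. We write $\sum F$ for the sum of $F$ over all assignments. Given disjoint sets
$Y_1,\ldots,Y_r$ and functions $F_1,\ldots,F_r$ such that $F_j$ ignores $Y_j$, we want to compute
$\sum F_1\cdots F_r$ with far fewer than $2^N$ operations.

We begin with an identity for the product $\langle f,g\rangle=\sum_{x,y}f(x,y)g(x,y)$ of two
functions on $\{0,1\}^m\times\{0,1\}^m$, where $m\le N$. For $R\subseteq[m]$, let $\sigma_R$ be the
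map that exchanges $x_i$ with $y_i$ for every $i\notin R$.

\begin{lemma}\label{lem:swap}
Let $0<\eta\le 1/4$. With $\OO^*(16^m)$ operations we can tabulate functions $\alpha_\psi$ and
$\beta_\psi$ for $\psi\in[K]$, where $K\le 2\cdot4^m e^{-2\eta^2m}$, and scalars $c_R$ for
$|R|\le2\eta m$, such that for all $f$ and $g$
\begin{equation}\label{eq:swap}
\langle f,g\rangle=\sum_{\psi\in[K]}\langle f,\alpha_\psi\rangle\langle g,\beta_\psi\rangle
+\sum_{|R|\le 2\eta m}c_R\,\langle f\circ\sigma_R,g\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $S_i$ be the linear operator that exchanges $x_i$ and $y_i$ in the argument of a function. These
operators commute and satisfy $S_i^2=\mathrm{Id}$. Let $\delta_{00},\delta_{01},\delta_{10},\delta_{11}$
be the indicator functions of the four values of a pair of bits. The functions
\[
\delta_{00},\qquad\delta_{11},\qquad\delta_{01}+\delta_{10},\qquad\delta_{01}-\delta_{10}
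\]
are pairwise orthogonal, and each has a nonzero product with itself. The exchange fixes the first
three and negates the last. Their $m$-fold tensor products form an orthogonal basis of size $4^m$.
For a basis function $h$, let $\nu(h)$ be the number of its factors equal to
$\delta_{01}-\delta_{10}$. Then $h$ is an eigenvector of $\Lambda=\sum_i(\mathrm{Id}-S_i)/2$ with
eigenvalue $\nu(h)$, and an eigenvector of $S_1\cdots S_m$ with eigenvalue $(-1)^{\nu(h)}$.

Let $J$ be the set of integers $j$ with $|j-m/4|\le\eta m$. By interpolation, there is a polynomial
$\rho$ of degree at most $2\eta m$ with $\rho(j)=(-1)^j$ for all $j\in J$. Let
$\Phi=S_1\cdots S_m\,\rho(\Lambda)$. After expanding $\rho(\Lambda)$ and using $S_i^2=\mathrm{Id}$,
we get
\[
\Phi=\sum_{|R|\le2\eta m}c_R\prod_{i\notin R}S_i,\qquad\text{that is,}\qquad
\Phi f=\sum_{|R|\le2\eta m}c_R\,(f\circ\sigma_R),
\]
for some scalars $c_R$. On the other hand, $\Phi h=h$ whenever $\nu(h)\in J$, so
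\[
f-\Phi f=\sum_{h:\ \nu(h)\notin J}\frac{1-(-1)^{\nu(h)}\rho(\nu(h))}{\langle h,h\rangle}\,
\langle f,h\rangle\,h .
\]
Taking the product with $g$ gives~\eqref{eq:swap}, where the $\beta_\psi$ are the basis functions
with $\nu(h)\notin J$ and the $\alpha_\psi$ are their multiples. For a uniformly random $h$, the
number $\nu(h)$ is binomially distributed with parameters $m$ and $1/4$. Hoeffding's inequality gives
the bound on $K$. The tables have $\OO(16^m)$ entries, and the formulas above yield them within the
claimed number of operations.
\end{proof}

We first treat four functions, where we keep track of the constants.

\begin{lemma}\label{lem:four}
Let $Y_1,\ldots,Y_4\subseteq X$ be disjoint sets of size $\ell$, and let $F_j$ ignore $Y_j$. Then
$\sum F_1F_2F_3F_4$ can be computed with $\OO^*(2^{N-0.024\ell})$ operations.
\end{lemma}

\begin{proof}
Let $m=\lfloor0.3\ell\rfloor$, and choose $Z\subseteq Y_1$ and $Z'\subseteq Y_2$ of size $m$. Write
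an assignment as $(x,y,z)$, where $x$ assigns $Z$, $y$ assigns $Z'$, and $z$ assigns the other
variables. Thus $F_1=F_1(y,z)$ and $F_2=F_2(x,z)$. For every $z$ we apply~\eqref{eq:swap} with
$\eta=1/6$ to $f_z=F_1F_3$ and $g_z=F_2F_4$. After adding zero functions we may assume that
$K=\lfloor2\cdot4^me^{-m/18}\rfloor\ge2^m$. We use Fact~\ref{fact:thin} with $t=2^\ell$ and
$\mu=0.00003$. It applies because $2^m\le t^{0.3}$.

\emph{The first sum.} We need, for all $\psi$ and $z$, the values
\[
\langle f_z,\alpha_\psi\rangle=\sum_y E(\psi,y,z)\,F_1(y,z),\qquad\text{where}\quad
E(\psi,y,z)=\sum_x\alpha_\psi(x,y)F_3(x,y,z).
\]
The function $E$ ignores $Y_3$, so it can be tabulated with
$\OO^*(K\cdot4^m\cdot2^{N-2m-\ell})=\OO^*(2^{N-0.4\ell})$ operations. Fix the part of $z$ outside
$Y_1\cup Y_3$, which can be done in $2^{N-2\ell-m}$ ways. Now $E$ is a matrix whose rows are indexed
by $\psi$ together with an assignment to $Y_1\setminus Z$, and whose columns are indexed by $y$.
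Since $F_1$ ignores $Y_1$, it is a matrix whose rows are indexed by $y$ and whose columns are indexed
by the assignments to $Y_3$. The values we need are the entries of their product. The first matrix
has $K2^{\ell-m}\ge t$ rows, which we cut into $\OO(K2^{-m})$ groups of at most $t$. By
Fact~\ref{fact:thin}, all the products together take
\[
\OO\bigl(2^{N-2\ell-m}\cdot K2^{-m}\cdot2^{(2+\mu)\ell}\bigr)=\OO\bigl(2^{N-0.0801m+\mu\ell}\bigr)
\]
operations, because $e^{1/18}>2^{0.0801}$. The values $\langle g_z,\beta_\psi\rangle$ are computed
symmetrically, with $F_2,F_4,Y_2,Y_4$ in place of $F_1,F_3,Y_1,Y_3$ and with the roles of $x$ and $y$
exchanged. Adding up the $K2^{N-2m}$ products fits in the same bound.

\emph{The second sum.} Let $c(x,y;x',y')$ be the sum of $c_R$ over the sets $R$ with $|R|\le m/3$ and
$\sigma_R(x,y)=(x',y')$. This table takes $\OO^*(16^m)$ operations. A nonzero entry requires $y'$ to
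agree with $x$ outside some such $R$, so the two differ in at most $m/3$ positions. Call such a pair
$(x,y')$ \emph{close}. There are at most $2^{(1+H(1/3))m}$ close pairs. Summed over $z$, the second
sum in~\eqref{eq:swap} equals
\[
\sum_{(x,y')\text{ close}}\ \sum_z F_1(y',z)\,F_2(x,z)\,\Gamma(x,y',z),
\]
where
\[
\Gamma(x,y',z)=\sum_{x'}F_3(x',y',z)\,G(x,x',y',z),\qquad
G(x,x',y',z)=\sum_y c(x,y;x',y')\,F_4(x,y,z).
\]
The function $G$ ignores $Y_4$, so it can be tabulated with
$\OO^*(16^m\cdot2^{N-2m-\ell})=\OO^*(2^{N-0.4\ell})$ operations. Fix a close pair and the part of $z$
outside $Y_3\cup Y_4$. Then $F_3$ depends only on $x'$ and the assignment to $Y_4$, and $G$ only on
$x'$ and the assignment to $Y_3$. So the values of $\Gamma$ form the product of a $t\times2^m$ matrix
and a $2^m\times t$ matrix. Since $1-H(1/3)>0.0801$, all these products take
\[
\OO\bigl(2^{(1+H(1/3))m}\cdot2^{N-2m-2\ell}\cdot2^{(2+\mu)\ell}\bigr)
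=\OO\bigl(2^{N-0.0801m+\mu\ell}\bigr)
\]
operations, and the final summation fits in the same bound. To conclude, observe that
$0.0801\cdot0.3-\mu=0.024$.
\end{proof}

For more functions we prove a stronger statement by induction. A \emph{decomposition of $u$ along
$Z\subseteq X$} is an expression $u=\sum_iP_iQ_i$ in which every $P_i$ depends only on the variables
in $Z$ and every $Q_i$ ignores $Z$. It is given to an algorithm through the functions $P_i$ and $Q_i$.

\begin{lemma}\label{lem:induction}
For every $s\ge1$ and $\gamma\in(0,1]$ there are $\delta>0$ and an integer $k$ with the following
property. Let $Z,Y_1,\ldots,Y_s\subseteq X$ be disjoint, with $|Z|=m$ and $|Y_j|\ge km$. Let $F_j$
ignore $Y_j$, and let $u$ be given by a decomposition along $Z$ with at most $2^{(1-\gamma)m}$ terms.
Then $\sum uF_1\cdots F_s$ can be computed with $\OO^*(2^{N-\delta m})$ operations.
\end{lemma}

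\begin{proof}
For $s=1$ we take $\delta=\gamma$ and $k=1$. We tabulate, for every $i$, the sum $\bar Q_i$ of $Q_i$
over the assignments to $Y_1$. Then we add up $F_1\sum_iP_i\bar Q_i$ over the assignments to
$X\setminus Y_1$. Each step takes $\OO^*(2^{(1-\gamma)m}\cdot2^{N-m})$ operations.

Let $s\ge2$. We choose constants in the following order:
\begin{description}
\item[1)] $\delta_1$ and $k_1$, from the induction hypothesis for $s-1$ and $\gamma/2$,
\item[2)] $\eta\in(0,\gamma/4]$ such that $H(2\eta)\le\delta_1/2$,
\item[3)] $\delta_2$ and $k_2$, from the induction hypothesis for $s-1$ and $\eta^2$,
\item[4)] $k_3$, from Fact~\ref{fact:wide} for $\mu=\eta^2/2$.
\end{description}
Let $k=\max\{4,k_1,2k_2+1,2k_3\}$ and $\delta=\min\{\delta_1/2,\eta^2,2\delta_2\}$. If $m$ is bounded
by a constant, we sum directly. Hence we may assume that Lemma~\ref{lem:swap} gives
$K\le2^{(1-\eta^2)2m}$. The tables of that lemma take $\OO^*(2^{N-m})$ operations, because $N\ge9m$.

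Choose $Z'\subseteq Y_s$ of size $m$. As before, write an assignment as $(x,y,z)$, where $x$ assigns
$Z$ and $y$ assigns $Z'$. For every $z$ we apply~\eqref{eq:swap} to $f_z=uF_1$ and
$g_z=F_2\cdots F_s$.

\emph{The first sum.} Let $Q'_\psi(z)=\langle f_z,\alpha_\psi\rangle$ and
$u'(x,y,z)=\sum_\psi\beta_\psi(x,y)Q'_\psi(z)$. Summed over $z$, the first sum in~\eqref{eq:swap}
equals $\sum u'F_2\cdots F_s$. Here $u'$ is decomposed along the $2m$ variables $Z\cup Z'$ with at
most $2^{(1-\eta^2)2m}$ terms. The $s-1$ other functions ignore $Y_2,\ldots,Y_{s-1}$ and
$Y_s\setminus Z'$, and each of these sets has size at least $2k_2m$. Once the $Q'_\psi$ are
tabulated, the induction hypothesis evaluates this sum with $\OO^*(2^{N-2\delta_2m})$ operations.

To tabulate the $Q'_\psi$, fix the part of $z$ outside $Y_1$, and let $z_1$ be the assignment to
$Y_1$. Then
\[
Q'_\psi(z_1)=\sum_{i,y}M\bigl(\psi,(i,y)\bigr)\,Q_i(y,z_1),\qquad\text{where}\quad
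M\bigl(\psi,(i,y)\bigr)=\sum_x\alpha_\psi(x,y)P_i(x)F_1(x,y).
\]
The matrix $M$ does not depend on $z_1$, because $F_1$ ignores $Y_1$. Since $2\eta^2\le\gamma$, both
its dimensions are at most $t=\lceil2^{(2-2\eta^2)m}\rceil\le4^m$. We build it with $\OO^*(2^{5m})$
operations. As $2^{|Y_1|}\ge t^{k_3}$, Fact~\ref{fact:wide} gives the values $Q'_\psi(z_1)$, for all
$\psi$ and $z_1$, with $\OO^*(t^{1+\eta^2/2}\,2^{|Y_1|})=\OO^*(2^{(2-\eta^2)m+|Y_1|})$ operations.
There are $2^{N-2m-|Y_1|}$ choices for the fixed part of $z$, and $|Y_1|\ge4m$. The total is
therefore $\OO^*(2^{N-m}+2^{N-\eta^2m})$.

\emph{The second sum.} For every $R$ with $|R|\le2\eta m$ we need
\[
\sum\ \bigl((u\circ\sigma_R)\,F_s\bigr)\cdot(F_1\circ\sigma_R)\cdot F_2\cdots F_{s-1}.
\]
Let $Z_R$ consist of the variables $x_j$ with $j\in R$ and $y_j$ with $j\notin R$. Then $|Z_R|=m$,
every $P_i\circ\sigma_R$ depends only on $Z_R$, and every $Q_i\circ\sigma_R$ ignores $Z_R$. For
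$a\in\{0,1\}^R$, let $\chi_a$ be the indicator that $x$ restricted to $R$ equals $a$, and let $F_s^a$
be $F_s$ with $a$ substituted for these variables. The function $F_s^a$ ignores $Z_R$, because the
other variables of $Z_R$ belong to $Y_s$. Consequently,
\[
(u\circ\sigma_R)\,F_s=\sum_{i,a}\bigl((P_i\circ\sigma_R)\,\chi_a\bigr)\cdot
\bigl((Q_i\circ\sigma_R)\,F_s^a\bigr)
\]
is a decomposition along $Z_R$ with at most $2^{(1-\gamma+2\eta)m}\le2^{(1-\gamma/2)m}$ terms. The
remaining $s-1$ functions ignore $Y_1,\ldots,Y_{s-1}$. By the induction hypothesis, one set $R$ costs
$\OO^*(2^{N-\delta_1m})$ operations. There are at most $2^{H(2\eta)m}\le2^{\delta_1m/2}$ such sets,
so all of them cost $\OO^*(2^{N-\delta_1m/2})$.
\end{proof}

\begin{lemma}\label{lem:sum}
For every $r\ge2$ there is $\varepsilon_r>0$ with the following property. If
$Y_1,\ldots,Y_r\subseteq X$ are disjoint sets of size $\ell$ and $F_j$ ignores $Y_j$, then
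$\sum F_1\cdots F_r$ can be computed with $\OO^*(2^{N-\varepsilon_r\ell})$ operations. We can take
$\varepsilon_4=0.024$.
\end{lemma}

\begin{proof}
Take $\delta$ and $k$ from Lemma~\ref{lem:induction} for $s=r-1$ and $\gamma=1$. Choose
$Z\subseteq Y_r$ of size $\lfloor\ell/k\rfloor$. Then $u=1\cdot F_r$ is a decomposition along $Z$ with
one term, so $\varepsilon_r=\delta/k$ works. For $r=4$ we use Lemma~\ref{lem:four} instead.
\end{proof}

\section{Faster Algorithm}\label{sec:alg}

Let $\varphi$ be a $D$-local function on $V$. We assume that $n$ is larger than a suitable constant,
and write $q=\lceil\sqrt n\rceil$.

For a nonempty $U\subseteq V$, let $\In(U)$ be the largest total score of the internal nodes of a
rooted tree on $U$. For $C\subsetneq V$, consider the rooted trees on $V$ that have a node with
cluster $V\setminus C$. Let $\Out(C)$ be the largest total score of the internal nodes outside the
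subtree of this node. The \emph{value} of a balanced split is
\[
\val(A_1,A_2,A_3)=\In(A_1)+\In(A_2)+\Out(A_3)+\varphi(A_1,A_2).
\]

\begin{lemma}\label{lem:tables}
The values of $\In$ and $\Out$ on all sets of size at most $n/2$ can be computed in
$\OO^*(2^{3n/2})$ time.
\end{lemma}

\begin{proof}
We have $\In(\{v\})=0$ and $\Out(\emptyset)=0$. Otherwise, by considering the children of the root,
or the sibling of the node with cluster $V\setminus C$, we get
\begin{align*}
\In(U)&=\max_{\emptyset\ne S\subsetneq U}\ \In(S)+\In(U\setminus S)+\varphi(S,U\setminus S),\\
\Out(C)&=\max_{\emptyset\ne S\subseteq C}\ \In(S)+\Out(C\setminus S)+\varphi(V\setminus C,S).
\end{align*}
There are at most $2^n$ sets to process, and each has at most $2^{n/2}$ subsets.
\end{proof}

\begin{lemma}\label{lem:centre}
The maximum score of a rooted tree on $V$ equals the maximum value of a balanced split.
\end{lemma}

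\begin{proof}
The score of a node depends only on the clusters of its children. Hence $\val(A_1,A_2,A_3)$ is the
maximum score of a tree in which some node has children with clusters $A_1$ and $A_2$. In an optimal
tree, take a lowest node whose cluster has more than $n/2$ taxa. The clusters of its two children and
the set of the remaining taxa form a balanced split.
\end{proof}

\begin{lemma}\label{lem:boxes}
In $(3/2)^n\cdot2^{\OO(\sqrt n\log n)}$ time we can list a family $\BB$ of boxes such that:
\begin{description}
\item[1)] every balanced split respects some box in $\BB$,
\item[2)] $|\tau^{-1}(j)|\ge n/4-q$ for every $\tau\in\BB$ and $j\in[3]$.
\end{description}
\end{lemma}

\begin{proof}
Divide $V$ into $q$ groups of size at most $q$. Consider a group of size $s$ and a \emph{profile}
$(s_1,s_2,s_3)$, that is, three nonnegative integers with sum $s$. Call a box on this group
\emph{good} if it takes each value $j$ at least $(s-s_j)/2-1$ times.

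Take a split of the group whose parts have sizes $s_1,s_2,s_3$. In each part, give half of the taxa
(rounded down) the smaller of the two values permitted for that part, and give the other taxa the
larger one. This yields a good box that the split respects. The number of ways to do it is
$\prod_j\binom{s_j}{\lfloor s_j/2\rfloor}\ge2^s/(s+1)^3$. There are $3^s$ boxes on the group. By
averaging, in any collection of splits with this profile, a fraction of at least $(2/3)^s/(s+1)^3$
respects one and the same good box. As there are at most $3^s$ splits, choosing such boxes greedily
covers all the splits with this profile by at most $2(s+1)^4(3/2)^s$ good boxes. This takes
$2^{\OO(s)}$ time.

Now go through all ways of choosing a profile for every group such that, for each $j$, the numbers
$s_j$ sum to at most $n/2$. There are at most $(q+1)^{2q}$ of them. For each, output every
combination of one box per group from the corresponding covers. This gives the claimed size and
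running time. A balanced split induces one of these choices of profiles, so the first property holds.
Each listed box takes the value $j$ at least $(n-n/2)/2-q$ times, which is the second property.
\end{proof}

\begin{lemma}\label{lem:best}
Let $r=D+1$ and $\tau\in\BB$. Given the tables from Lemma~\ref{lem:tables}, we can find the maximum
value of a balanced split that respects $\tau$, or report that there is none, in
$\OO^*(2^{n-\varepsilon_r(n/r-q)})$ time.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor n/r\rfloor-q$. Since $r\ge4$, by Lemma~\ref{lem:boxes} we can choose disjoint sets
$Y_1,\ldots,Y_r\subseteq V$ of size $\ell$ with $Y_j\subseteq\tau^{-1}(j)$ for $j\in[3]$. We identify
the splits that respect $\tau$ with $\{0,1\}^V$. For $j\in[3]$ no taxon of $Y_j$ can belong to $A_j$,
so $A_j$ does not depend on the variables in $Y_j$.

Every set $I$ of $D$ taxa is disjoint from at least one of the $D+1$ sets $Y_j$. Assign $I$ to one
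such index, and let $f_j$ be the sum of the terms $\varphi_I$ assigned to $j$. Then add $\In(A_1)$ to
$f_1$, $\In(A_2)$ to $f_2$ and $\Out(A_3)$ to $f_3$. For $j\in[3]$ we leave $f_j$ undefined if
$|A_j|>n/2$, or if $j\le2$ and $A_j=\emptyset$. Now every $f_j$ ignores $Y_j$. All the $f_j$ are
defined exactly on the balanced splits, and there $f_1+\cdots+f_r=\val$. Moreover, $|f_j|\le M$ for
$M=2n^{D+1}W$.

Let $F_j=2^{(n+1)(f_j+M)}$ where $f_j$ is defined, and $F_j=0$ elsewhere. The integer
$\Sigma=\sum F_1\cdots F_r$ is zero exactly when no balanced split respects $\tau$. Otherwise it is a
sum of at most $2^n$ powers of $2^{n+1}$, so the maximum value is
$\lfloor\log_2\Sigma/(n+1)\rfloor-rM$. The number $\Sigma$ has $(nW)^{\OO(1)}$ bits. We compute it by
Lemma~\ref{lem:sum} modulo that many primes, taken in increasing order from the smallest admissible
one, and recover it by the Chinese remainder theorem.
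\end{proof}

\begin{theorem}\label{thm:main}
For every $D\ge3$ there is $\varepsilon>0$ such that \textsc{$D$-Local Tree Optimisation} can be
solved deterministically in $\OO^*((3-\varepsilon)^n)$ time. For $D=3$ it can be solved in
$\OO^*(2.9876^n)$ time. In particular, with polynomially bounded weights, MRTC can be solved in
$\OO(2.988^n)$ time and MQC in $\OO((3-\varepsilon)^n)$ time for some $\varepsilon>0$.
\end{theorem}

\begin{proof}
We compute the tables from Lemma~\ref{lem:tables} and apply Lemma~\ref{lem:best} to every box in
$\BB$. By Lemmas~\ref{lem:centre} and~\ref{lem:boxes}, the largest result is the maximum score. To
obtain a tree, we inspect the $2^n$ splits that respect a best box, select a best balanced one, and
trace back the recurrences for its three parts. The total time is
\[
\OO^*\Bigl(2^{3n/2}+3^n\cdot2^{-\varepsilon_{D+1}n/(D+1)+\OO(\sqrt n\log n)}\Bigr).
\]
We have $2^{3/2}<2.83$, and for $D=3$ the base of the second term is $3\cdot2^{-0.006}<2.9876$. The
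claims about MRTC and MQC follow from Lemma~\ref{lem:reduce}.
\end{proof}

\section{Lower Bound}

Let $n$ be divisible by $3$. Call a family of boxes on $V$ \emph{sufficient} if, for every unweighted
instance of MRTC on $V$, some balanced split of maximum value respects one of its boxes. The family
from Lemma~\ref{lem:boxes} is sufficient, and we show that its size is optimal up to a factor of
$2^{o(n)}$. An algorithm that processes a fixed family of boxes one by one can therefore lower the
base further only by spending less time on a box.

\begin{lemma}
Every sufficient family has at least $(3/2)^n/(2(n+1)^2)$ boxes.
\end{lemma}

\begin{proof}
Let $(A_1,A_2,A_3)$ be a split into parts of size $n/3$. Take a rooted tree $T$ that has $A_1$,
$A_2$, $A_3$ and $A_1\cup A_2$ among its clusters, and let the instance consist of all triplets
displayed by $T$. A rooted tree is determined by its triplets, so $T$ is the only optimal tree. By
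the proof of Lemma~\ref{lem:centre}, a balanced split of maximum value comes from a node of $T$ whose
cluster has at least $n/2$ taxa and whose children have at most $n/2$ each. The only such node has
cluster $A_1\cup A_2$. Hence $(A_1,A_2,A_3)$ or $(A_2,A_1,A_3)$ respects a box of the family. There
are $n!/((n/3)!)^3\ge3^n/(n+1)^2$ splits into equal parts, and every box is respected by $2^n$
splits.
\end{proof}

\end{document}
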